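\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill\ensuremath{\square}}
\newcommand{\pf}{\noindent{\sl Proof}.~}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Short Proof of the Partial Strong Eshelby Theorem\\
by Means of the Smallest Enclosing Ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammari, Capdeboscq, Kang, Lee, Milton and Zribi proved that an isotropic
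elastic inclusion is an ellipsoid if one nonzero uniform loading produces in
it a constant strain whose eigenvalues are all equal or all distinct. We give
a short and self-contained proof. One curl of the Lam\'e system shows that the
gravitational field of the inclusion is affine inside it. If the inclusion did
not fill its smallest enclosing ellipsoid, the attraction of the remaining
mass would then move it, by volume-preserving affine maps, into a smaller one.
The second step reproves the theorem of Dive and Nikliborc without elliptic
integrals. We also recover the two companion results, on two independent
loadings and on extremal elastic moment tensors.
\end{abstract}

\section{Introduction and statements of results}

Many estimates in the theory of composites rest on Eshelby's discovery
\cite{esh57} that a uniform loading at infinity produces a uniform strain in
an ellipsoidal inclusion. He conjectured in \cite{esh61} that no other shape
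behaves in this way. The conjecture has two readings.

\medskip
\noindent{\bf Weak form}. An inclusion in which every uniform loading produces
a constant strain is an ellipsoid.

\medskip
\noindent{\bf Strong form}. An inclusion in which some nonzero uniform loading
produces a constant strain is an ellipsoid.

\medskip
Sendeckyj \cite{sen70} settled the strong form in the plane. In space, the
weak form is due to Kang--Milton \cite{KM} and Liu \cite{Liu}. Ammari
{\it et al.}\ \cite{ACKLMZ} then obtained the strong form except when the
interior strain has exactly two equal eigenvalues. Yuan, Huang and Wang
\cite{YHW} gave another proof of this result, by Fourier analysis, and studied
the excluded case. Our purpose is to give a simpler proof of the theorems of
\cite{ACKLMZ}. We make no claim about the excluded case.

We first fix the notation. Throughout, $\Om\subset\RR^d$, $d=2,3$, is a bounded
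connected open set with Lipschitz boundary, and the word ellipsoid means
ellipse when $d=2$. Simple connectivity, which is assumed in \cite{ACKLMZ},
will not be needed. Let $M_d^s$ be the space of symmetric $d\times d$ matrices
with the inner product $A:B=\tr(AB)$. The elasticity tensors of the matrix and
of the inclusion act on $M_d^s$ by
\[
 \CC^0A=\lambda(\tr A)I+2\mu A,\qquad
 \CC^1A=\tilde\lambda(\tr A)I+2\tilde\mu A .
\]
With the bulk moduli $\kappa=\lambda+2\mu/d$ and
$\tilde\kappa=\tilde\lambda+2\tilde\mu/d$, the standing assumptions are
\[
 \mu,\ \kappa,\ \tilde\mu,\ \tilde\kappa>0,\qquad
 (\tilde\lambda-\lambda)(\tilde\mu-\mu)>0 .
\]
Thus $\CC^0$ and $\CC^1$ are positive definite, $\lambda+2\mu>0$, and
$\DD:=\CC^1-\CC^0$ is positive or negative definite. The displacement
$u\in H^1_{\rm loc}(\RR^d;\RR^d)$ caused by a loading $A\in M_d^s$ is the
solution of
\begin{equation}\label{main}
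 \begin{cases}
 \nabla\cdot(\CC^0+1_\Om\DD)\,\Ecal(u)=0 & \mbox{in }\RR^d,\\
 u(x)-Ax=O(|x|^{1-d}) & \mbox{as }|x|\to\infty,
 \end{cases}
\end{equation}
where $\Ecal(u)=\frac12(\nabla u+\nabla u^T)$ is the strain. The main theorem
and its first companion are as follows.

\begin{thm}[\cite{ACKLMZ}]\label{thm1}
Suppose that for some $A\neq0$ the strain $\Ecal(u)$ is constant in $\Om$, and
that its eigenvalues there are all equal or all distinct. Then $\Om$ is an
ellipsoid.
\end{thm}

\begin{thm}[\cite{ACKLMZ}]\label{thm2}
Let $d=3$. Suppose that two linearly independent loadings each produce a
constant strain in $\Om$. Then $\Om$ is an ellipsoid.
\end{thm}

When $d=2$ the condition on the eigenvalues always holds, so Theorem
\ref{thm1} includes Sendeckyj's theorem.

The second companion concerns the elastic moment tensor $\MM$, defined by
$\MM A=\int_\Om\DD\,\Ecal(u)\,dx$. Let $\Lambda_1$ and $\Lambda_2$ be the
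orthogonal projections of $M_d^s$ onto the multiples of $I$ and onto the
trace-free matrices, and put
\begin{align*}
 K_1&=\frac1{d(\tilde\kappa-\kappa)}+\frac1{d(\lambda+2\mu)},\\
 K_2&=\frac{d^2+d-2}{4(\tilde\mu-\mu)}+\frac{d-1}{2\mu}
      +\frac{d-1}{d(\lambda+2\mu)} .
\end{align*}
These are the constants of \cite{ACKLMZ}, with $\kappa$ normalized so that
$\CC^0=d\kappa\Lambda_1+2\mu\Lambda_2$. For $|\Om|=1$, Lipton's bounds
\cite{Lip} (see also \cite{CK}) say that
$\tr(\Lambda_l\MM^{-1}\Lambda_l)\le K_l$ if $\DD>0$, and that the reverse
inequality holds if $\DD<0$.

\begin{thm}[\cite{ACKLMZ}]\label{thm3}
If $|\Om|=1$ and $\tr(\Lambda_l\MM^{-1}\Lambda_l)=K_l$ for $l=1$ or for $l=2$,
then $\Om$ is an ellipsoid.
\end{thm}

The proof of Theorem \ref{thm1} in \cite{ACKLMZ} has two parts, and we simplify
both. The first part shows that the Newtonian potential of $\Om$ is quadratic
in $\Om$. It represents $u$ by a single layer potential, rewrites this with a
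biharmonic potential, and solves a functional equation by separating
variables. We instead take the curl of \eqref{main}, which gives the mixed
second derivatives of the Newtonian potential directly. This also removes the
discriminant computation used in \cite{ACKLMZ} for Theorem \ref{thm2}.

The second part is an appeal to the theorem of Dive \cite{Dive} and Nikliborc
\cite{Nik}, that only ellipsoids have a quadratic interior potential (see
\cite{Hol} for the plane and \cite{DF} for higher dimensions). The proofs of
this theorem in space that we know, including the short one of Eberle and Weiss
\cite{EW}, compare $\Om$ with an ellipsoid whose potential has the same
quadratic part. To have such an ellipsoid, one must know that this quadratic
part is definite and then solve a system of equations involving elliptic
integrals. We avoid both steps by comparing $\Om$ with the ellipsoid of least
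volume that contains it. The two potentials need not match: it is enough that
they have the same Laplacian in $\Om$. The idea of touching $\Om$ from outside
with an ellipsoid is Dive's, and the perturbation of a smallest ellipsoid is
the one behind John's theorem \cite{John}. Their combination is, as far as we
know, new.

Section 2 proves the Dive--Nikliborc theorem, and Section 3 completes the proof
of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are deduced in
Sections 4 and 5. None of the results cited above is used in the proofs.

\section{Newtonian potential}

For a bounded open set $U$, let $N_U$ be the convolution of $1_U$ with the
fundamental solution of the Laplacian. Then $N_U\in C^1(\RR^d)$,
$\Delta N_U=1_U$, $N_U$ is smooth in $U$, and
\begin{equation}\label{field}
 \nabla N_U(x)=\frac1{\sigma}\int_U\frac{x-y}{|x-y|^d}\,dy,
\end{equation}
where $\sigma$ is the area of the unit sphere $S$. In particular
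$\nabla N_U\to0$ at infinity. We begin with a classical fact and its classical
proof.

\begin{lem}\label{newton}
If $E$ is an ellipsoid, then $\nabla N_E$ is affine in $E$.
\end{lem}

\pf
After a translation, $E=\{y:y\cdot Qy<1\}$ with $Q$ symmetric and positive
definite. Fix $x\in E$, and let $\rho(\om)$ be the distance from $x$ to $\p E$
in the direction $\om\in S$. The roots of the quadratic equation
$(x+t\om)\cdot Q(x+t\om)=1$ are $\rho(\om)$ and $-\rho(-\om)$, so
$\rho(\om)-\rho(-\om)=-2\,\om\cdot Qx/\om\cdot Q\om$. In polar coordinates
about $x$, formula \eqref{field} becomes
\[
 \nabla N_E(x)=-\frac1\sigma\int_S\rho(\om)\,\om\,d\om
 =\frac1\sigma\int_S\frac{\om\cdot Qx}{\om\cdot Q\om}\,\om\,d\om ,
\]
where we averaged over $\om$ and $-\om$. This is linear in $x$. \qed

\begin{prop}[Dive, Nikliborc]\label{dive}
If $\nabla N_\Om$ is affine in $\Om$, then $\Om$ is an ellipsoid.
\end{prop}

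\pf
Let $E$ be an open ellipsoid of least volume containing $\Om$. It exists by
compactness: the competitors contain a fixed ball, so along a minimizing
sequence the semi-axes are bounded below, hence also above, and the centers are
bounded. After a translation, $E=\{q<1\}$ with $q(y)=y\cdot Qy$.

Suppose that $|E\setminus\Om|>0$, and consider the attraction of this set,
\[
 g(x):=\nabla N_\Om(x)-\nabla N_E(x)
 =\frac1\sigma\int_{E\setminus\Om}\frac{y-x}{|y-x|^d}\,dy .
\]
It has two properties. First, it points strictly into $E$:
\begin{equation}\label{inward}
 \nabla q(x)\cdot g(x)<0\qquad\mbox{for }x\in\p E,
\end{equation}
because $\nabla q(x)\cdot(y-x)<0$ for all $y\in E$. Second, by the hypothesis,
Lemma \ref{newton} and continuity, $g$ agrees on $\overline\Om$ with an affine
field $Lx+b$, and
\[
 \tr L=\Delta N_\Om-\Delta N_E=1-1=0\qquad\mbox{in }\Om .
\]
Hence the flow $\Phi_t$ of the field $Lx+b$ consists of affine maps with
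determinant $e^{t\tr L}=1$.

We claim that $\Phi_t(\overline\Om)\subset E$ for small $t>0$. If not, there
are $t_n\downarrow0$ and $x_n\to x$ in $\overline\Om$ with
$q(\Phi_{t_n}(x_n))\ge1\ge q(x_n)$. In the limit $q(x)=1$, and the mean value
theorem in $t$ gives $\nabla q(x)\cdot g(x)\ge0$, contrary to \eqref{inward}.

For such a $t$, the compact set $\Phi_t(\overline\Om)$ lies in $rE$ for some
$r<1$. Then $\Phi_t^{-1}(rE)$ is an ellipsoid of volume $r^d|E|<|E|$ that
contains $\Om$. This contradicts the choice of $E$.

Therefore $|E\setminus\Om|=0$, and so $\Om\subset E\subset\overline\Om$. A
Lipschitz domain is the interior of its closure, so $\Om=E$. \qed

\section{Proof of Theorem \ref{thm1}}

Let $u$ solve \eqref{main} with $\Ecal(u)=B$ constant in $\Om$. Put
\[
 N=N_\Om,\qquad v=u-Ax,\qquad
 P=\DD B=(\tilde\lambda-\lambda)(\tr B)I+2(\tilde\mu-\mu)B .
\]
The matrices $P$ and $B$ have the same eigenspaces, and by isotropy we may
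rotate the axes so that $P=\operatorname{diag}[p_1,\dots,p_d]$. The field $v$
is affine in $\Om$, since its strain is constant there and
$\p_j\p_kv_i=\p_j\Ecal_{ik}(v)+\p_k\Ecal_{ij}(v)-\p_i\Ecal_{jk}(v)$.

Since $\nabla\cdot(1_\Om P)=P\nabla1_\Om=\Delta(P\nabla N)$, equation
\eqref{main} reads, in the sense of distributions,
\begin{equation}\label{lame}
 \Delta(\mu v+P\nabla N)=-(\lambda+\mu)\nabla(\nabla\cdot v)
 \qquad\mbox{in }\RR^d .
\end{equation}
The right-hand side is a gradient, so the curl of $\mu v+P\nabla N$ is harmonic
in $\RR^d$. As $v$ and $\nabla N$ tend to zero at infinity, so does every
mollification of this curl. By the maximum principle the curl vanishes, that
is,
\begin{equation}\label{curl}
 (p_i-p_j)\,\p_i\p_jN=\mu\,(\p_iv_j-\p_jv_i)\qquad\mbox{in }\RR^d .
\end{equation}

\begin{lem}\label{simple}
If $e$ is an eigenvector of $B$ for a simple eigenvalue, then $e\cdot\nabla N$
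is affine in $\Om$.
\end{lem}

\pf
We may take $e$ along the first axis, so that $p_1\ne p_j$ for $j\neq1$. Let
$h=\p_1N$. By \eqref{curl}, $\p_jh$ is constant in $\Om$ for $j\ne1$. Hence all
second derivatives of $h$ vanish in $\Om$, except possibly $\p_1^2h$. That one
vanishes too, since $h$ is harmonic in $\Om$. \qed

\medskip
(i) If the eigenvalues of $B$ are all distinct, Lemma \ref{simple} shows that
$\nabla N$ is affine in $\Om$.

(ii) If they are all equal, then $P=pI$, and \eqref{curl} says that $v$ is
curl-free in $\RR^d$. Thus $\nabla(\nabla\cdot v)=\Delta v$, and by
\eqref{lame} the field $(\lambda+2\mu)v+p\nabla N$ is harmonic in $\RR^d$. It
tends to zero at infinity, so
\[
 p\nabla N=-(\lambda+2\mu)v .
\]
If $p$ were zero, we would have $B=\DD^{-1}P=0$ and $v=0$, whence $A=B=0$. So
$p\neq0$, and again $\nabla N$ is affine in $\Om$.

In both cases $\Om$ is an ellipsoid by Proposition \ref{dive}. \qed

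\section{Proof of Theorem \ref{thm2}}

Let $A_1,A_2$ be the loadings and $B_1,B_2$ the constant strains. By Theorem
\ref{thm1} we may assume that each $B_k$ has exactly two distinct eigenvalues.
Then
\[
 B_k=a_kI+b_k\,e_k\otimes e_k,\qquad b_k\ne0,\quad |e_k|=1,
\]
and the eigenvalue of $e_k$ is simple.

If $e_1=\pm e_2$, the nonzero loading $b_2A_1-b_1A_2$ produces the strain
$(b_2a_1-b_1a_2)I$ in $\Om$, and Theorem \ref{thm1} applies.

Otherwise, choose the axes so that $e_1$ and $e_2$ span the $(x_1,x_2)$-plane.
By Lemma \ref{simple}, $\p_1N_\Om$ and $\p_2N_\Om$ are affine in $\Om$. So
every entry of the Hessian of $N_\Om$ other than $\p_3^2N_\Om$ is constant in
$\Om$. That entry is constant as well, because $\Delta N_\Om=1$. Proposition
\ref{dive} finishes the proof. \qed

\section{Proof of Theorem \ref{thm3}}

As in \cite{ACKLMZ}, we show that equality forces certain strains to be
constant. The tool is the Hashin--Shtrikman variational principle \cite{HS}.
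Taking $\CC^0$ itself as the reference tensor reduces it to completing a
square.

For $\om\in S$ and $P\in M_d^s$, let $a\in\RR^d$ solve
$\mu a+(\lambda+\mu)(a\cdot\om)\om=P\om$, and set
$\GG(\om)P=\frac12(a\otimes\om+\om\otimes a)$. The operator $\GG(\om)$ is
symmetric, and
\begin{equation}\label{symbol}
 \GG(\om)P:P=a\cdot P\om
 =\frac{|P\om|^2-(\om\cdot P\om)^2}{\mu}+\frac{(\om\cdot P\om)^2}{\lambda+2\mu}.
\end{equation}
The matrix $X=\GG(\om)P$ satisfies $(\CC^0X)\om=P\om$, so $\CC^0X:X=X:P$. By
the Cauchy--Schwarz inequality, $0\le\GG(\om)\le(\CC^0)^{-1}$.

Let $\Gamma$ be the Fourier multiplier with symbol $\GG(\xi/|\xi|)$. On
$L^2(\Om;M_d^s)$, with inner product $\la\cdot,\cdot\ra$ and with fields
extended by zero, define the self-adjoint operator
\[
 T=\DD^{-1}+1_\Om\Gamma .
\]
It is definite. Indeed, if $\DD>0$ then $T\ge\DD^{-1}>0$. If $\DD<0$, then
$0<-\DD<\CC^0$ and so $T\le\DD^{-1}+(\CC^0)^{-1}<0$.

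Given a loading $A$, put $v=u-Ax$ and $\tau=1_\Om\DD\,\Ecal(u)$. Then
$\nabla\cdot(\CC^0\Ecal(v)+\tau)=0$. Also $\nabla v\in L^2(\RR^d)$, since
interior estimates give $\nabla v=O(|x|^{-d})$. Taking Fourier transforms, we
find $\Ecal(v)=-\Gamma\tau$. Hence
\[
 T\tau=A\quad\mbox{in }\Om,\qquad \int_\Om\tau\,dx=\MM A .
\]
In particular $A:\MM A=\la T\tau,\tau\ra\ne0$ for $A\ne0$, so $\MM$ is
invertible. For a constant $P\in M_d^s$ and $A=\MM^{-1}P$, these relations and
$|\Om|=1$ give $\la T\tau,\tau\ra=\la T\tau,P\ra=A:P$. Therefore
\begin{equation}\label{square}
 \la T(\tau-P),\tau-P\ra=\la TP,P\ra-\MM^{-1}P:P .
\end{equation}

Let $\{P_k\}$ be an orthonormal basis of the range of $\Lambda_l$, and let
$\tau_k$ correspond to the loading $\MM^{-1}P_k$. By \eqref{symbol},
\[
 \tr(\Lambda_1\GG(\om)\Lambda_1)=\frac1{d(\lambda+2\mu)},\qquad
 \tr\GG(\om)=\frac{d-1}{2\mu}+\frac1{\lambda+2\mu}.
\]
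Neither trace depends on $\om$. Since
$\DD=d(\tilde\kappa-\kappa)\Lambda_1+2(\tilde\mu-\mu)\Lambda_2$ and $|\Om|=1$,
Plancherel's theorem yields
\[
 \sum_k\la TP_k,P_k\ra
 =\tr(\Lambda_l\DD^{-1}\Lambda_l)+\tr(\Lambda_l\GG(\om)\Lambda_l)=K_l .
\]
Summing \eqref{square} over $k$, we obtain
\[
 \sum_k\la T(\tau_k-P_k),\tau_k-P_k\ra=K_l-\tr(\Lambda_l\MM^{-1}\Lambda_l).
\]
By hypothesis the right-hand side is zero. As $T$ is definite, $\tau_k=P_k$ in
$\Om$ for every $k$. In other words, the linearly independent loadings
$\MM^{-1}P_k$ produce the constant strains $\DD^{-1}P_k$.

If $l=1$, the strain is a multiple of $I$ and Theorem \ref{thm1} applies. If
$l=2$, we use Theorem \ref{thm1} for $d=2$ and Theorem \ref{thm2} for $d=3$. In
every case $\Om$ is an ellipsoid. \qed

\end{document}
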